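\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\1}{\mathds{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Lieb-Oxford bound beyond the ion-sphere constant]{The Lieb-Oxford bound beyond the ion-sphere constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The best constant in the Lieb-Oxford inequality is conjectured to be the Wigner crystal value $1.4442$. It was recently shown to lie below the ion-sphere constant $c_0\simeq1.4508$, by about $5\times10^{-23}$ at least. We prove that the inequality with constant $c_0$ has an explicit positive remainder of gradient type. This lowers the constant for $N$ particles by about $0.26\,N^{-2/3}$ and establishes the conjectured bound $1.4442$ for all states of at most $240$ particles. We then combine the remainder with sign-changing smeared charges, and obtain the constant $c_0-10^{-6}$ for every $N$. No computer assistance is needed.
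\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Non-empirical density functionals, such as PBE~\cite{PBE} and SCAN~\cite{SCAN}, are designed to obey inequalities known to hold for the exact functional. Among these is the bound of Lieb and Oxford~\cite{Lieb,LO}, which limits the Coulomb energy that electrons can save by avoiding each other. The strength of this constraint depends on the value of a universal constant.

The original value $1.68$ was reduced to $1.64$ by Chan and Handy~\cite{CH}, to $1.58$ by Lewin, Lieb and Seiringer~\cite{LLS}, and to $1.5342$ by Li~\cite{Li}. Very recently P\'alsson~\cite{Pal} reached the ion-sphere constant
$$c_0:=\frac9{10}\left(\frac{4\pi}3\right)^{\frac13}\simeq1.450793,$$
which Lieb and Narnhofer~\cite{LN} had obtained for uniform densities, and went below it by about $4.8\times10^{-23}$. We improve on this result, both at fixed particle number and uniformly.

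\subsubsection*{\textbf{The indirect energy}}
Let $\bP$ be a symmetric probability measure on $(\R^3)^N$ whose one-particle density $\rho$, normalized by $\int\rho=N$, lies in $L^{4/3}(\R^3)$. Its indirect energy is
$$\cE_{\rm ind}[\bP]:=\int\sum_{j<k}\frac{\rd\bP}{|x_j-x_k|}-D(\rho,\rho),\qquad D(\mu,\nu):=\frac12\iint\frac{\rd\mu(x)\,\rd\nu(y)}{|x-y|}.$$
Quantum states are included through the distribution of their positions. We write $c_{\rm LO}(N)$ for the smallest $c$ such that $\cE_{\rm ind}[\bP]\geq-c\int\rho^{4/3}$ for all these $\bP$, and $c_{\rm LO}=\sup_Nc_{\rm LO}(N)$. One has $c_{\rm LO}(1)\simeq1.092$~\cite{LO}, and the sequence is strictly increasing~\cite{Ros}. The body-centered cubic crystal gives $c_{\rm LO}\geq1.4442$~\cite{CP,LLS19}. The uniform electron gas is conjectured to be optimal~\cite{LP,RPCP} and to crystallize on this lattice, in which case the crystal value would be sharp.

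\subsubsection*{\textbf{A positive gradient correction}}
Our basic estimate (Theorem~\ref{thm:main}) says that variations of the density improve the ion-sphere bound:
\begin{equation}
\boxed{\cE_{\rm ind}[\bP]\geq-c_0\int\rho^{\frac43}+\inf_{f\geq0}\int\Big(\frac{c_0}4\big(3\rho^{\frac43}-4\rho f+f^4\big)+0.0358\,|\nabla f|^2\Big).}
\label{eq:main}
\end{equation}
The first term in the infimum is non-negative and vanishes only for $f=\rho^{1/3}$. The remainder is thus a regularized form of $0.0358\int|\nabla\rho^{1/3}|^2$. For comparison, the heuristic model of~\cite{SPK} predicts a gradient coefficient close to $0.048$.

\subsubsection*{\textbf{The Lieb-Oxford constants}}
From~\eqref{eq:main} we deduce in Theorem~\ref{thm:N} that
\begin{equation}
\boxed{c_{\rm LO}(N)\leq c_0\left(\frac14+\frac34\Big(1+0.72\,N^{-\frac23}\Big)^{-\frac13}\right).}
\label{eq:N}
\end{equation}
In particular, \emph{the conjectured inequality, with constant $1.4442$, holds for all $N\leq240$}. We know of no earlier rigorous upper bound on $c_{\rm LO}(N)$, for any $N\geq2$, that is better than the universal one. For very large $N$ the gain in~\eqref{eq:N} disappears, and Theorem~\ref{thm:uniform} provides instead
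\begin{equation}
\boxed{c_{\rm LO}\leq c_0-10^{-6}.}
\label{eq:uniform}
\end{equation}
This decrement is sixteen orders of magnitude larger than that of~\cite{Pal}. It is still far from the conjectured $6.6\times10^{-3}$, and the conjecture for arbitrary $N$ remains open.

\subsubsection*{\textbf{The method}}
Like~\cite{LO,LLS}, we use Onsager's smearing argument~\cite{Ons}, and we follow~\cite{LLS} in taking a background different from $\rho$. In Section~\ref{sec:main} each charge is smeared in the optimal way, which is in general not radial. This is partial balayage~\cite{GS}, see also the screening regions of~\cite{LRY}. We show that the resulting one-body energy obeys a differential inequality in the position and the size of the charge. It comes from a comparison of polarization and capacity, proved in Section~\ref{sec:pol}. Section~\ref{sec:N} contains the proof of~\eqref{eq:N}.

In Section~\ref{sec:uniform} we use that balls cannot tile a region of nearly constant density, and we pay for the other regions with the remainder. This division of labor is due to P\'alsson~\cite{Pal}, who also works with balls of prescribed charge. He uses a different remainder and Blichfeldt's packing argument. We use signed smeared charges instead, in the spirit of linear programming bounds~\cite{CK}.

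\section{A lower bound with a positive remainder}\label{sec:main}

Throughout the paper we may assume that $\rho\in C_c^\infty(\R^3)$. Indeed, we can first condition $\bP$ on all particles lying in a large ball, and then average it over small translations, which leaves the repulsion unchanged. The densities converge in $L^1\cap L^{4/3}$, where $D(\rho,\rho)$ is continuous. So is the infimum in~\eqref{eq:main}, being $\frac34c_0\int\rho^{4/3}$ minus a locally bounded convex function on $L^{4/3}$.

We write $V_\mu=\mu*|x|^{-1}$ and
$$\alpha:=\left(\frac{4\pi\rho}3\right)^{\frac13},\qquad\cW:=-\frac{40\pi}{27}\,\cE_{\rm ind}[\bP].$$
The Lieb-Oxford inequality with constant $c$ then reads $\cW\leq(c/c_0)\int\alpha^4$.

\subsubsection*{\textbf{The background}}
Let $\ell=9/70$ and let $\beta$ be the minimizer of the convex functional $\int(\frac\ell2|\nabla\beta|^2+\frac14\beta^4-\alpha^3\beta)$ on $\dot H^1\cap L^4$. It is smooth and solves
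\begin{equation}
\beta^3-\ell\Delta\beta=\alpha^3.
\label{eq:beta}
\end{equation}
The maximum principle gives $0<\beta\leq C/(1+|x|)$. With $K:=\int|\nabla\beta|^2$, we have
\begin{equation}
\int\alpha^3\beta=\int\beta^4+\ell K,\qquad\int\beta^4\leq\int\alpha^4,\qquad\int\beta^3=\frac{4\pi N}3.
\label{eq:beta_id}
\end{equation}
The first two relations follow from~\eqref{eq:beta} and H\"older's inequality. For the third, Newton's theorem shows that the mean of $4\pi\ell|x|\beta$ over large spheres tends to $\int\alpha^3-\int\beta^3$. This limit is non-negative, and if it were positive then $\beta^3$ would not be integrable.

For $0<t\leq\ell$ the background
\begin{equation}
b:=\frac3{4\pi}\big(\alpha^3+t\Delta\beta\big)
\label{eq:b}
\end{equation}
is a convex combination of $\rho$ and $3\beta^3/4\pi$. It is smooth, bounded and positive, with mass $N$. Given finite signed measures $\mu_x$ of finite energy, set
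\begin{align*}
\cF_x(\mu)&:=D(\mu,\mu)+\int\Big(\frac1{|y-x|}-V_\mu(y)\Big)b(y)\,\rd y,\\
p(x,y)&:=\frac1{|x-y|}-2D(\mu_x,\mu_y).
\end{align*}
Onsager's argument consists in expanding the non-negative Coulomb energy of $\sum_j\mu_{x_j}-b$ and averaging over $\bP$. It gives
\begin{equation}
\cE_{\rm ind}[\bP]\geq\int\sum_{j<k}p(x_j,x_k)\,\rd\bP-\int\rho(x)\cF_x(\mu_x)\,\rd x-D(\rho-b,\rho-b).
\label{eq:Onsager0}
\end{equation}
Since $V_{\rho-b}=3t\beta$, we find, whenever $p\geq0$,
\begin{equation}
\cW\leq\frac{10}9\int\alpha(x)^3\cF_x(\mu_x)\,\rd x+\frac53t^2K.
\label{eq:Onsager}
\end{equation}

\subsubsection*{\textbf{The optimal smearing}}
In this section $t=1/10$. To avoid a free boundary we fix $\eps>0$ and a smooth concave function $j$ on $\R$, linear on $\R_-$, with $j(0)=0$ and $j=1$ on $[\eps,\infty)$. Its primitive $J(u)=\int_0^uj$ is convex and $J(u)\geq(u-\eps)_+$. For a charge $q>0$ placed at $x$, define
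$$\boxed{\Phi(x,q):=\min_{w\in\dot H^1}\int\left\{\frac{|\nabla w(y)|^2}{8\pi}+b(y)\,J\Big(\frac q{|y-x|}-w(y)\Big)\right\}\rd y.}$$
Replacing $w$ by its minimum with the superharmonic function $q/|y-x|$ increases neither term. The unique minimizer therefore satisfies
\begin{equation}
u:=\frac q{|\cdot-x|}-w\geq0,\qquad w=V_\sigma,\qquad0\leq\sigma:=b\,j(u)\leq b.
\label{eq:EL}
\end{equation}
Let $\mu_x$ be the charge $\sigma$ for $q=1$. Then $2D(\mu_x,\mu_y)\leq V_{\mu_y}(x)\leq|x-y|^{-1}$, so that~\eqref{eq:Onsager} applies, and
\begin{equation}
\cF_x(\mu_x)\leq\Phi(x,1)+\eps N.
\label{eq:F_Phi}
\end{equation}

\begin{lemma}[Differential inequality]\label{lem:PDE}
The function $\Phi$ is smooth on $\R^3\times(0,\infty)$. The functions $\phi:=\Phi/q$, $\psi:=\partial_q\phi$ and $h:=\partial_q^2\Phi$ satisfy $0<h\leq2\psi$ and
\begin{equation}
\Delta_x\phi+4\pi b\geq3qh^3+q\,\frac{|\nabla_x\psi|^2}h.
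\label{eq:PDE}
\end{equation}
Moreover $\psi$ is bounded, $\phi$ and $q\psi$ are at most $V_b$, and $|\nabla_x\phi|\leq b*|x|^{-2}$. Both $\phi$ and $\nabla_x\phi$ tend to $0$ as $q\to0$.
\end{lemma}

\begin{proof}
Near $y=x$ we have $j(u)=1$. Hence the equation $w=V_{bj(u)}$, posed in the space of continuous functions vanishing at infinity, depends smoothly on $(x,q,w)$. Its linearization in $w$ is $1+(-\Delta)^{-1}W$, where $W:=4\pi b\,j'(u)\geq0$. This is an injective compact perturbation of the identity, so $w$ is smooth in $(x,q)$ by the implicit function theorem. As $w-V_b$ is harmonic near $x$, $w(y)$ is jointly smooth there. Differentiating the minimum gives
\begin{equation}
\partial_q\Phi=w(x),\qquad\nabla_x\phi=(\nabla w)(x).
\label{eq:first}
\end{equation}

Let $e_0=|y-x|^{-1}$ and $e_i=\partial_{x_i}e_0$ for $i=1,2,3$. The derivatives $w_0=\partial_qw$ and $w_i=q^{-1}\partial_{x_i}w$ solve $(-\Delta+W)w_i=We_i$. They are thus the minimizers, for $e=e_i$, in the quadratic form
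\begin{equation}
\cQ(e):=\min_{v\in\dot H^1}\frac1{4\pi}\int\big(|\nabla v|^2+W(e-v)^2\big).
\label{eq:Q}
\end{equation}
The associated bilinear form is $\cQ(e_i,e_k)=\frac1{4\pi}\int W(e_i-w_i)e_k$. It equals $w_i(x)$ for $k=0$ and $\partial_kw_i(x)$ for $k\geq1$. From~\eqref{eq:first} we obtain
$$h=\cQ(e_0),\qquad\partial_{x_i}\psi=\cQ(e_0,e_i),\qquad\Delta_x\phi+4\pi b=q\sum_{i=1}^3\cQ(e_i).$$
Here $h>0$, because $W>0$ far from $x$.

The Kelvin transform about $x$ is an isometry of $\dot H^1$. It turns $e_0,e_i$ into $1,X_i$, and it replaces $W$ by $|X|^{-4}W(x+X/|X|^2)$, which lies in $L^{3/2}$ and has compact support. Lemma~\ref{lem:pol} below, applied to a translate of this potential, gives $\sum_i\cQ(e_i-a_ie_0)\geq3h^3$ for every $a\in\R^3$. The choice $a=\nabla_x\psi/h$ is~\eqref{eq:PDE}.

The statements on $\phi$, $q\psi$ and $\nabla_x\phi$ follow from~\eqref{eq:first}, from $\Phi(x,0)=0$ and from $\sigma\leq b\,j(qe_0)$. Next, $\partial_qu=e_0-w_0\geq0$ by the maximum principle. Since $j$ is concave, $W$ and hence $h$ are non-increasing in $q$. Therefore $\psi=q^{-2}\int_0^qq'h(q')\,\rd q'\geq h/2$. Finally, $v=0$ in~\eqref{eq:Q} gives $h\leq j'(0)\,b*|x|^{-2}$, so $\psi$ is bounded.
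\end{proof}

\subsubsection*{\textbf{Integrating the differential inequality}}
We multiply~\eqref{eq:PDE} by $(1-q)\psi$ and integrate over $\R^3\times(0,1)$. Integration by parts in $x$ produces $(1-q)\partial_q|\nabla\phi|^2/2$, which we integrate by parts in $q$. Using $\psi/h\geq1/2$, we get
\begin{equation}
\iint\Big(3q(1-q)\psi h^3+\frac{q(1-q)}2|\nabla\psi|^2+\frac12|\nabla\phi|^2\Big)\leq4\pi\iint(1-q)\,b\,\psi<\infty.
\label{eq:energy}
\end{equation}
To justify this, insert a cut-off $\chi(x/L)$ equal to $1$ for $|x|\leq L$. There is no boundary term at $q=0$, by Lemma~\ref{lem:PDE}. The term containing $\nabla\chi$ is at most $\|\nabla\chi\|_3\|V_b\|_{L^6(|x|>L)}\|b*|x|^{-2}\|_2$, which tends to zero.

Now change variables by
$$q=s^3,\qquad\psi=\frac{3\theta(x,s)}{5s},\qquad m(s):=\frac{10}3s(1-s^3).$$
The function $m$ is a probability density on $(0,1)$, and
\begin{equation}
sh=\theta+\frac s5\partial_s\theta,\qquad\frac{10}9\Phi(x,1)=\int_0^12s\,\theta\,\rd s.
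\label{eq:theta}
\end{equation}
We multiply~\eqref{eq:energy} by $50/81$ and treat its terms in turn. The right side becomes $\iint m\theta(\alpha^3+\Delta\beta/10)$. For the first term on the left, convexity of the cube and $\theta(x,0)=0$ give
$$\int_0^1m\,\theta\,(sh)^3\,\rd s\geq\int_0^1m\Big(\theta^4+\frac{3s}{20}\partial_s\theta^4\Big)\rd s=\frac34\int_0^1n\,\theta^4\,\rd s,\qquad n:=2s+\frac m3.$$
We bound the two gradient terms by their tangents at $\theta=\beta$, that is, at $\phi=9s^2\beta/10$ and $\psi=3\beta/(5s)$. With $\phi=\int_0^q\psi$, this yields
$$\frac{25}{81}\iint\Big(q(1-q)|\nabla\psi|^2+|\nabla\phi|^2\Big)\rd x\,\rd q\geq-\iint k\,\theta\,\Delta\beta\,\rd x\,\rd s-\frac K7,$$
where $k(s):=\frac35s(1-s^5)+\frac23s^3(1-s^3)$. Altogether,
$$0\leq\iint\Big(m\alpha^3\theta+\Big(\frac m{10}+k\Big)\theta\Delta\beta-\frac34n\theta^4\Big)+\frac K7.$$
We add one third of this to~\eqref{eq:Onsager}, and use~\eqref{eq:beta}, \eqref{eq:F_Phi} and~\eqref{eq:theta}. With $n_1:=(m/30+k/3)/\ell$, the result is
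$$\cW\leq\iint\Big(\big((n-n_1)\alpha^3+n_1\beta^3\big)\theta-\frac n4\theta^4\Big)+\Big(\frac1{21}+\frac1{60}\Big)K+O(\eps).$$
The maximum of $k(s)/s$ is attained at $s^3=4/19$ and is less than $3/4$. Since $\ell>1/8$, it follows that $0\leq n_1\leq n$. Also $\int_0^1n=4/3$ and $\int_0^1n_1=1$. Young's inequality $a^3\theta\leq\frac34a^4+\frac14\theta^4$ now eliminates $\theta$. Letting $\eps\to0$ and using~\eqref{eq:beta_id}, we arrive at
\begin{align}
\cW&\leq\frac14\int\alpha^4+\frac34\int\beta^4+\frac9{140}K\nonumber\\
&=\int\alpha^4-\frac14\int\big(3\alpha^4-4\alpha^3\beta+\beta^4\big)-\frac9{140}K.
\label{eq:key}
\end{align}
We return to the original units by setting $\beta=(4\pi/3)^{1/3}f$. The coefficient of $\int|\nabla f|^2$ is $\frac{27}{40\pi}\frac9{140}(4\pi/3)^{2/3}>0.0358$, and we have proved the following.

\begin{theorem}[Main estimate]\label{thm:main}
Inequality~\eqref{eq:main} holds for every $N\geq1$ and every symmetric probability $\bP$ on $(\R^3)^N$ with density $\rho\in L^{4/3}(\R^3)$.
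\end{theorem}

\section{An estimate at fixed particle number}\label{sec:N}

A density of finite mass cannot be constant, so the remainder in~\eqref{eq:main} never vanishes. This can be quantified in terms of $N$ alone.

\begin{theorem}[Bound for $N$ particles]\label{thm:N}
Inequality~\eqref{eq:N} holds for every $N\geq1$. In particular $c_{\rm LO}(N)<1.4442$ for $N\leq240$.
\end{theorem}

\begin{proof}
Del Pino and Dolbeault~\cite{DD} proved that $(1+|x|^2)^{-1}$ is an optimizer of the Gagliardo-Nirenberg inequality $\|f\|_4^2\leq C\|\nabla f\|_2\|f\|_3$ in $\R^3$. Explicitly,
$$\Big(\int|f|^3\Big)^{\frac23}\int|\nabla f|^2\geq4\Big(\frac{\pi^2}4\Big)^{\frac23}\int f^4.$$
By~\eqref{eq:beta_id} this gives $K\geq4(3\pi/16N)^{2/3}\int\beta^4\geq2.8\,N^{-2/3}\int\beta^4$. Hence~\eqref{eq:key} implies
$$\cW\leq\int\Big(\frac14\alpha^4+\alpha^3\beta-\frac14\big(1+0.72\,N^{-\frac23}\big)\beta^4\Big).$$
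Maximizing the integrand over $\beta$ gives~\eqref{eq:N}. Its right side increases with $N$ and is below $1.44412$ at $N=240$.
\end{proof}

Some values are listed in Table~\ref{tab}. They may be compared with the numerical lower bounds of~\cite{SVG}, which are about $1.256$ for $N=2$ and $1.41$ for $N=60$.

\begin{table}[ht]
\begin{tabular}{r|c|c|c|c|c|c}
$N$&2&10&60&100&240&1000\\
\hline
$c_{\rm LO}(N)\leq$&1.324&1.400&1.435&1.439&1.4442&1.4482
\end{tabular}

\medskip

\caption{\footnotesize The bound~\eqref{eq:N}, rounded up.\label{tab}}
\end{table}

\section{Polarization and capacity}\label{sec:pol}

We now prove the property of the form~\eqref{eq:Q} that was used in Lemma~\ref{lem:PDE}. When $W$ is infinite on a conductor and zero elsewhere, $\cQ(1)$ is the capacity and the $\cQ(X_i)$ measure the polarization. The study of inequalities for these quantities goes back to Schiffer and Szeg\H o~\cite{SS}, and the planar counterpart of the lemma is Suita's inequality~\cite{Blo}. Our proof adds a null Lagrangian to the energy, as in the translation method for composites~\cite{Mil}.

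\begin{lemma}\label{lem:pol}
If $0\leq W\in L^{3/2}(\R^3)$ has compact support, then
$$\sum_{i=1}^3\cQ(X_i)\geq3\,\cQ(1)^3.$$
\end{lemma}

\begin{proof}
Both sides scale like a volume under $W\mapsto\lambda^{-2}W(\cdot/\lambda)$, so we may assume $\cQ(1)=1$. Let $v\in C_c^\infty(\R^3,\R^3)$ and $f(X)=X-v(X)$. Define $s(X)\in(0,1]$ by $|f|=s^{-1}-s^2$. Then $s\in\dot H^1$, $s\sim|X|^{-1}$ at infinity, and $|f|\geq3(1-s)$. We claim that
\begin{equation}
9\int|\nabla s|^2\leq\int|\nabla v|^2+24\pi.
\label{eq:claim}
\end{equation}
Granting this, we use $s$ as a trial function for $\cQ(1)$ and then minimize over $v$. This gives $9\leq\sum_i\cQ(X_i)+6$, as required.

To prove~\eqref{eq:claim}, put $a=1-s^3$, $c=1+2s^3$ and
$$\kappa:=\frac{c^2-9s^4}{a^2}=1+\frac{3s^3(2+s)}{(1+s+s^2)^2}\in[1,2],\qquad F:=\frac{\kappa-2}2f.$$
The field $F$ is locally Lipschitz. With $P_{ij}=\partial_jf_i$, consider
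$$\Lambda:=\operatorname{div}\big(F\operatorname{div}f-(F\cdot\nabla)f\big)=\operatorname{tr}(\nabla F)\operatorname{tr}P-\operatorname{tr}(\nabla F\,P).$$
At a point where $f\neq0$, choose the first coordinate axis along $f$. Then $\nabla F=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)P$ with $\lambda_2=\lambda_3=(\kappa-2)/2$. From
$$(\kappa-2)|f|^2=-s^{-2}+8s-9s^2+2s^4,\qquad\frac{\rd|f|}{\rd s}=-\frac c{s^2},$$
we find
$$\lambda_1+\lambda_2=\frac1{2|f|}\frac{\rd\big((\kappa-2)|f|^2\big)}{\rd|f|}=-\frac{\kappa a}c,\qquad|\nabla s|^2=\frac{s^4}{c^2}\sum_jP_{1j}^2.$$
Since $\Lambda=\sum_{i<j}(\lambda_i+\lambda_j)(P_{ii}P_{jj}-P_{ij}P_{ji})$, it follows that
\begin{align*}
|P|^2+\Lambda-9|\nabla s|^2={}&\kappa\Big(\frac acP_{11}-\frac{P_{22}+P_{33}}2\Big)^2+\frac{4-\kappa}4(P_{22}-P_{33})^2\\
&+\sum_{j=2}^3\left\{\kappa\Big(\frac acP_{1j}+\frac{P_{j1}}2\Big)^2+\frac{4-\kappa}4P_{j1}^2\right\}\\
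&+P_{23}^2+P_{32}^2+(2-\kappa)P_{23}P_{32}\ \geq\ 0.
\end{align*}
On $\{f=0\}$ the left side vanishes almost everywhere. Over a large ball of radius $L$, the integral of $|P|^2$ is $4\pi L^3+\int|\nabla v|^2$. That of $\Lambda$ is the flux $4\pi L^3(\kappa-2)=-4\pi L^3+24\pi+o(1)$. This proves~\eqref{eq:claim}.
\end{proof}

\section{An explicit bound on the universal constant}\label{sec:uniform}

\begin{theorem}[Uniform bound]\label{thm:uniform}
We have $c_{\rm LO}\leq c_0-10^{-6}$.
\end{theorem}

By Theorem~\ref{thm:N} we may assume $N\geq2$. We shall prove a second estimate, which has a smaller leading constant than~\eqref{eq:key} but a gradient term of the unfavorable sign:
\begin{equation}
\boxed{\cW\leq\Big(1-\frac{10^{-4}}4\Big)\int\alpha^4+\frac94K.}
\label{eq:second}
\end{equation}
Taking $35/36$ of~\eqref{eq:key} and $1/36$ of~\eqref{eq:second} cancels $K$. The theorem follows, since $10^{-4}c_0/144>10^{-6}$.

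From now on $t=\ell$ in~\eqref{eq:b}, so that $b=3\beta^3/4\pi$. Brackets $\av{\cdot}$ denote the average over the unit ball, in the variable $z$.

\subsubsection*{\textbf{Radial smearing}}
Let $Q(r)=\int_{B(x,r)}b$. For $0<q\leq1$, define $r_q(x)$ by $Q(r_q)=q$. If $\mu$ is a probability measure, radial about $x$, and $M(r)=\mu(B(x,r))$, then Newton's theorem gives
\begin{equation}
\cF_x(\mu)=\int_0^\infty\Big(\frac{M^2}2+(1-M)Q\Big)\frac{\rd r}{r^2}.
\label{eq:radial}
\end{equation}
This is smallest for $M=\min(Q,1)$. We call the corresponding measure $\mu_x^{\rm rad}$ and set
\begin{equation}
\gamma(x):=\frac{10}9\cF_x(\mu_x^{\rm rad})=\frac{10}9\int_0^1\frac{1-q}{r_q}\,\rd q=\int_0^1m(s)\,\frac s{r_{s^3}(x)}\,\rd s.
\label{eq:gamma}
\end{equation}

\begin{lemma}\label{lem:radial}
We have $\int\gamma^4\leq\int\beta^4+\frac{45}{28}K$.
\end{lemma}

\begin{proof}
Fix $q=s^3$ and write $r=r_q(x)$, $A=s/r$ and $f(z)=\beta(x+rz)/A$, so that $\av{f^3}=1$. Implicit differentiation gives $\nabla r=-v$, where $v=\oint zf^3/\oint f^3$ and the integrals are over the unit sphere. Thus $|v|<1$. For $|z|<1$, the map $x\mapsto x+r(x)z$ is therefore a diffeomorphism of $\R^3$, with Jacobian $\omega=1-v\cdot z$. Averaging the change of variables over $z$, we find
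\begin{equation}
\int\beta^4=\int A^4J_0,\qquad s^2K=\int A^4J_1,\qquad J_0:=\av{\omega f^4},\quad J_1:=\av{\omega|\nabla f|^2}.
\label{eq:Jacobian}
\end{equation}
Since $\av{\omega^{-4}}=(1-|v|^2)^{-2}$, H\"older's inequality gives
$$J_0\geq\av{\omega^{-3}}^{-\frac13}\geq(1-|v|^2)^{\frac12}.$$
Next, integrate $f^3$ against $\operatorname{div}(-\omega v)=|v|^2$. The boundary term is
$$-\oint f^3\omega\,v\cdot z=-\oint f^3\big(|v|^2-(v\cdot z)^2\big)\leq0.$$
Hence $|v|^2\leq3\av{\omega f^2v\cdot\nabla f}$, and so $|v|^2\leq9J_0J_1$. The two bounds give $1-J_0^2\leq9J_0J_1$, which implies $1\leq J_0+\frac92J_1$. By~\eqref{eq:Jacobian}, $\int A^4\leq\int\beta^4+\frac92s^2K$. We conclude by Jensen's inequality in~\eqref{eq:gamma}, using $\int_0^1ms^2=5/14$.
\end{proof}

Write $R(x):=r_1(x)$ and $f_x(z):=R(x)\beta(x+R(x)z)$. Let $\nu_{x,r}$ be the uniform probability measure on $B(x,r)$, and put $\gamma_1(x):=\frac{10}9\cF_x(\nu_{x,R(x)})\geq\gamma(x)$. On the set
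$$\cR:=\big\{x:\ \av{f_x^4}\leq9/8,\ \ R(x)\gamma_1(x)\leq1.7\big\}$$
we can afford to use uniform balls.

\begin{lemma}\label{lem:round}
We have $\int_{\cR}(\gamma_1^4-\gamma^4)\leq4.1\,K$.
\end{lemma}

\begin{proof}
Let $f=f_x$ and $r=|z|$. For $0<s<1$, the radial field of length $Y_s(r)=(\min(r,s)^3-r^3s^3)/(3r^2)$ has divergence $\1(r<s)-s^3$ and vanishes at $r=1$. As $0\leq Y_s\leq s/3$,
$$\big(Q(sR)-s^3\big)^2=9\av{Y_sf^2\partial_rf}^2\leq3s\av{f^4}\av{Y_s(\partial_rf)^2}.$$
Moreover $3\int_0^1Y_s\,\rd s/s=r\log(1/r)\leq1-r\leq\omega$. On $\cR$, formula~\eqref{eq:radial} therefore gives
$$R(\gamma_1-\gamma)=\frac59\int_0^1\big(Q(sR)-s^3\big)^2\frac{\rd s}{s^2}\leq\frac58\av{\omega(\partial_rf)^2},$$
and $\gamma_1^4-\gamma^4\leq4\gamma_1^3(\gamma_1-\gamma)\leq12.3\,R^{-4}\av{\omega(\partial_rf)^2}$. The change of variables used for~\eqref{eq:Jacobian} shows that $\int R^{-4}\av{\omega(\partial_rf)^2}=K/3$.
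\end{proof}

\subsubsection*{\textbf{The region of slow variation}}
In the manner of Fefferman and Phong~\cite{Fef}, we measure the oscillation of $\beta$ by $E(x,r):=r\int_{B(x,r)}|\nabla\beta|^2$. Define $T(x)$ by $E(x,T(x))=1/3$, and let
$$G:=\{x:\ \gamma(x)T(x)\geq5\}.$$

\begin{lemma}\label{lem:bad}
We have $\int_{\R^3\setminus G}\gamma^4\leq10^4\pi K$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
\begin{align*}
\frac14\int T^{-4}&=\iint\1\big(E(x,r)>\tfrac13\big)\frac{\rd x\,\rd r}{r^5}\\
&=\int|\nabla\beta(y)|^2\int_{|z|<1}\int_0^\infty\frac{\1\big(E(y+rz,r)>\frac13\big)}{E(y+rz,r)}\frac{\rd r}r\,\rd z\,\rd y.
\end{align*}
The balls $B(y+rz,r)$ increase with $r$. So if $E(y+rz,r)=1/3$ at $r=r_0$, then $E(y+rz,r)\geq r/(3r_0)$ for $r\geq r_0$, and the innermost integral is at most $3$. Thus $\int T^{-4}\leq16\pi K$. Outside $G$ we have $\gamma^4\leq625\,T^{-4}$.
\end{proof}

\begin{lemma}\label{lem:good}
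Let $x\in G$ and $R=R(x)$.

\noindent$(i)$ If $B(y,R(y))$ meets $B(x,1.3R)$, then $y\in\cR$ and $R(y)\geq0.7R$. In particular $G\subset\cR$.

\noindent$(ii)$ We have $R\gamma(x)\leq1.4$, $R\,\cF_x(\nu_{x,3R})\leq5.5$ and $\int_{|z|<3/2}|\nabla f_x^3|\leq5.39$.
\end{lemma}

\begin{proof}
The statements are invariant under $\beta\mapsto\lambda\beta(\lambda\,\cdot)$, so we may assume $\gamma(x)=1$. Then $\int_\Omega|\nabla\beta|^2\leq1/15$, where $\Omega=B(x,5)$. Let $\bar\beta$ be the mean of $\beta$ over $\partial\Omega$, and extend $\beta-\bar\beta$ harmonically outside $\Omega$. This at most triples the Dirichlet energy, because the exterior and interior energies of a spherical harmonic of degree $l\geq1$ are in the ratio $(l+1)/l$. We apply the Sobolev inequality $3(\pi/2)^{4/3}\|u\|_6^2\leq\|\nabla u\|_2^2$~\cite{Tal}. For every ball $B(y,r)\subset\Omega$, it gives
\begin{equation}
\av{|\beta(y+rz)-\bar\beta|^6}^{\frac16}\leq\delta r^{-\frac12},\qquad\delta:=0.151.
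\label{eq:L6}
\end{equation}
The function $u_0=\frac{10}3(|z|^{-1}-\frac32+\frac12|z|^2)\geq0$ has $\av{u_0}=1$ and $\av{u_0^2}=55/7<8$. By the inequalities of Minkowski and H\"older,
\begin{equation}
r\cF_y(\nu_{y,r})=\frac35+\frac3{10}r^3\av{u_0\,\beta(y+rz)^3}\leq\frac35+\frac3{10}\big(r\bar\beta+\delta\sqrt{2r}\big)^3.
\label{eq:ball}
\end{equation}
For $y=x$ and $r=1$ the left side is at least $\frac9{10}\gamma(x)$. Hence $\bar\beta\geq1-\delta\sqrt2\geq0.786$.

By~\eqref{eq:L6}, the cube root of $\int_{B(y,r)}b$ differs from $r\bar\beta$ by at most $\delta\sqrt r$. A ball in $\Omega$ therefore has charge less than $1$ if its radius is $R_-=0.84/\bar\beta$, and more than $1$ if its radius is $R_+=1.19/\bar\beta\leq1.514$. In particular $R<R_+$.

Let $y$ be as in $(i)$. Since $3.3R_+<5$, every ball of radius at most $R_+$ that meets $B(x,1.3R)$ lies in $\Omega$. If $R(y)\geq R_+$, then $B(y,R(y))$ would contain such a ball of radius $R_+$, although its own charge is $1$. So $R(y)<R_+$, $B(y,R(y))\subset\Omega$, and $R(y)>R_->0.7R$. Now~\eqref{eq:ball} gives $R(y)\gamma_1(y)\leq\frac23+\frac13(1.454)^3<1.7$. Write $f_y=a+\zeta$ with $a=R(y)\bar\beta\leq1.19$ and $\av{\zeta^6}^{1/6}\leq0.186$. Since $\av{f_y^3}=1$,
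$$\av{f_y^4}=\frac{4a-a^4}3+\Big\langle2a^2\zeta^2+\frac83a\zeta^3+\zeta^4\Big\rangle\leq1+0.12.$$
This proves $(i)$.

For $(ii)$, integration along rays from $x$ and the Cauchy-Schwarz inequality give
$$\bar\beta-\av{\beta(x+Rz)}=\int_\Omega\frac{\min(r^3/R^3,1)}{4\pi r^2}\,\partial_r\beta\leq\Big(\frac3{10\pi R}\cdot\frac1{15}\Big)^{\frac12}.$$
As $\av{f_x}\leq1$ and $R\leq1.514$, we get $R\bar\beta\leq1.1$, and thus $R\leq1.4$. It follows that $R\bar\beta+\delta\sqrt{2R/3}\leq5/4$. The second claim is then~\eqref{eq:ball} with $r=3R$. By~\eqref{eq:L6}, the mean of $f_x^4$ over $\{|z|<3/2\}$ is at most $(5/4)^4$. Therefore
$$\int_{|z|<3/2}|\nabla f_x^3|\leq3\Big(\frac54\Big)^2\Big(\frac{9\pi}2\Big)^{\frac12}\Big(\frac{1.4}{15}\Big)^{\frac12}<5.39.\qedhere$$
\end{proof}

\subsubsection*{\textbf{A signed correction to the ion sphere}}
By~\eqref{eq:radial}, no radial probability measure does better than $c_0$ in a uniform background. We therefore give up positivity of the smeared charges, and keep only that of $p$.

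For a radial signed measure $\mu$, let $\varphi$ be the density of its projection on a line. Then
\begin{equation}
\mu(\R^3)-rV_\mu(r)=2\int_r^\infty\varphi.
\label{eq:proj}
\end{equation}
It suffices to check this for spheres, whose projections are uniform. If $\mu_x,\mu_y$ have mass $1$ and are radial about $x,y$, with centered projections $\varphi_x,\varphi_y$, it follows that
\begin{equation}
r\,p(x,y)=2\int_r^\infty\varphi_x*\varphi_y,\qquad r=|x-y|.
\label{eq:pair}
\end{equation}
The unit ball has projection $\varphi^0(s)=\frac34(1-s^2)_+$.

Let $U=10^{-3}$. Let $g$ be the odd continuous function that vanishes on $[0,1]\cup[1.5,\infty)$ and interpolates linearly between
$$\boxed{g(1)=0,\qquad g(1.1)=-U,\qquad g(1.4)=\tfrac23U,\qquad g(1.5)=0.}$$
It changes sign at $1.28$. The step function $\varphi^1=-g'/2$ is the projection of a neutral combination $\mu^1$ of four uniform spheres, and $V_{\mu^1}=-g(r)/r$ by~\eqref{eq:proj}. With $M_i=\int_0^\infty(s-1)^ig(s)\,\rd s$ and norms taken in $L^2(\R_+)$,
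$$M_0=-\frac U{15},\quad M_1=\frac U{90},\quad M_2=\frac{79U}{9000},\quad\|g\|^2=\frac{17U^2}{135},\quad\|g'\|^2=\frac{640U^2}{27}.$$
Put $H(s):=g(s)+\int_s^\infty\varphi^0$. This function is non-negative outside $(1,1.28)$. We denote dilations by $\varphi^i_R=R^{-1}\varphi^i(\cdot/R)$, $g_R=g(\cdot/R)$ and $H_R=H(\cdot/R)$.

\begin{lemma}\label{lem:pos}
Let $r\geq0$ and $\eta:=7.3\times10^{-6}$.

\noindent$(i)$ If $\lambda\geq0.7$ or $r\geq\lambda+1.28$, then $H*\varphi^0_\lambda(r)\geq0$.

\noindent$(ii)$ If $R'\leq R$, then $|g_{R'}*\varphi^1_R(r)|\leq2\eta\int_r^\infty\varphi^0_{3R}*\varphi^0_{3R'}$.
\end{lemma}

\begin{proof}
$(i)$ Up to a positive factor, the convolution equals
$$I(\tau)=\int H(1+s)\,k_\lambda(s+\tau)\,\rd s,\qquad k_\lambda(s)=\Big(s-\frac{s^2}{2\lambda}\Big)_+,\quad\tau=1+\lambda-r.$$
The integrand is non-negative if $\tau\leq-0.28$ or $\tau\geq2\lambda$. For the other values of $\tau$ we have $\lambda\geq0.7$. If $0\leq\tau\leq0.3$, then
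\begin{align*}
I(\tau)&\geq\frac{\tau^4}{16}\Big(1-\frac\tau5-\frac\tau{5\lambda}\Big)+M_1+\tau M_0-\frac{M_2+2\tau M_1+\tau^2M_0}{2\lambda}\\
&\geq\frac{\tau^4}{20}-8.3\times10^{-5}\,\tau+4.8\times10^{-6}.
\end{align*}
This is positive, since the sum of the first two terms is at least $-4.7\times10^{-6}$. If $-0.28<\tau<0$, the ratio $k_\lambda(s+\tau)/k_\lambda(s)$ is non-decreasing on $(0,0.5)$, by log-concavity. On this interval $H(1+s)$ changes sign once, from negative to positive. So $I(0)\geq0$ implies $I(\tau)\geq0$. Finally, if $0.3<\tau<2\lambda$, concavity gives $k_\lambda(s+\tau)\geq(1+s/0.3)k_\lambda(\tau)$ on $[-0.3,0]$, and $k_\lambda(s+\tau)\leq2k_\lambda(\tau)$ on $[0,0.28]$. Hence $I(\tau)\geq k_\lambda(\tau)(0.3^3/20-0.28U)>0$.

$(ii)$ The left side vanishes for $r\geq\frac32(R+R')$. It is always at most $\|g\|\|g'\|$, by the Cauchy-Schwarz inequality. For $r\geq R/2$, only the part of $\varphi^1_R$ on $[R,3R/2]$ contributes. The integral of $g_{R'}^2$ over an interval of length $R/2$ is at most $R\|g\|^2$, because the interval can meet both halves of the support only if $R'\leq R/4$. So for $r\geq R/2$ the bound improves to $\frac12\|g\|\|g'\|<0.864\times10^{-6}$.

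Proschan's theorem~\cite{Pro} states that, among convex combinations of two independent variables with the same even log-concave density, the arithmetic mean has the smallest tails. Thus
$$2\int_r^\infty\varphi^0_{3R}*\varphi^0_{3R'}\geq2\int_d^\infty\varphi^0*\varphi^0=\frac{(2-d)_+^4(d^2+8d+10)}{160},\qquad d=\frac{2r}{3(R+R')}.$$
This is at least $19/160$ for $r\leq\frac32(R+R')$, and at least $1/2$ for $r\leq R/2$. Since $19\eta/160>0.866\times10^{-6}$, the claim follows.
\end{proof}

\subsubsection*{\textbf{Proof of~\eqref{eq:second}}}
We define two families of smeared charges. Outside $\cR$ we take $\mu_x=\mu'_x=\mu_x^{\rm rad}$, and on $\cR\setminus G$ we take $\mu_x=\mu_x'=\nu_{x,R(x)}$. On $G$ we take
$$\mu_x=\nu_{x,R(x)}+\mu^1_x,\qquad\mu'_x=\nu_{x,3R(x)},$$
where $\mu^1_x$ is $\mu^1$ dilated by $R(x)$ and centered at $x$. Let $p,p'$ be the two pair functions. Newton's theorem gives $p'\geq0$, and we claim that
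\begin{equation}
(1-\eta)p+\eta p'\geq0.
\label{eq:ppos}
\end{equation}
This is clear if neither point is in $G$. Let $x\in G$, $R=R(x)$, $R'=R(y)$ and $r=|x-y|$.

Suppose first that $y\notin G$. If $B(y,R')$ misses $B(x,1.3R)$, then $V_{\mu_x}\leq|\cdot-x|^{-1}$ on the support of $\mu_y$, so $p\geq0$. Otherwise $\mu_y$ is a uniform ball and $R'\geq0.7R$, by Lemma~\ref{lem:good}. Then $rp\geq H_R*\varphi^0_{R'}(r)\geq0$ by~\eqref{eq:pair} and Lemma~\ref{lem:pos}$(i)$.

If $y\in G$, we may assume $R'\leq R$, and~\eqref{eq:pair} reads
$$rp=H_R*\varphi^0_{R'}(r)+H_{R'}*\varphi^0_R(r)+g_{R'}*\varphi^1_R(r).$$
The first two terms are non-negative by Lemmas~\ref{lem:good}$(i)$ and~\ref{lem:pos}$(i)$. The third is at least $-\eta rp'$ by Lemma~\ref{lem:pos}$(ii)$. This proves~\eqref{eq:ppos}. Averaging~\eqref{eq:Onsager0} over the two families, we see that~\eqref{eq:Onsager} holds with $\cF_x(\mu_x)$ replaced by $\bar\cF_x:=(1-\eta)\cF_x(\mu_x)+\eta\cF_x(\mu'_x)$.

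We now evaluate the gain at $x\in G$. Let $S(r)$ be the mean of $f_x^3$ over $\{|z|=r\}$. Since $V_{\mu^1}$ vanishes in the unit ball,
$$R\big(\cF_x(\mu_x)-\cF_x(\nu_{x,R})\big)=\frac12\|g'\|^2+3\int_1^{3/2}r\,g(r)S(r)\,\rd r.$$
Set $Z(r)=3\int_r^\infty sg(s)\,\rd s$ for $r\geq1$, and $Z(r)=Z(1)r^3$ for $r\leq1$. Here $Z(1)=3(M_0+M_1)=-U/6$. Because $\av{f_x^3}=1$, the last term above equals $Z(1)+\int_0^{3/2}ZS'$.

We have $|Z(r)|\leq Ur^2/5$. Indeed, $-U/6\leq Z\leq0$ on $[1,1.1]$, $-U/6\leq Z\leq U(0.307-9(r-1.28)^2)$ on $[1.1,1.28]$, and $0\leq Z\leq0.307U$ beyond. Lemma~\ref{lem:good}$(ii)$ now gives
$$R\big(\cF_x(\mu_x)-\cF_x(\nu_{x,R})\big)\leq\frac{320}{27}U^2-\frac U6+\frac U5\cdot\frac{5.39}{4\pi}<-6.89\times10^{-5}.$$
Also $R(\cF_x(\mu_x')-\cF_x(\nu_{x,R}))\leq5.5-0.6$, and $4.9\eta<3.58\times10^{-5}$. Hence $R(\bar\cF_x-\cF_x(\nu_{x,R}))\leq-3.3\times10^{-5}$. Using $R\gamma\leq1.4$, we conclude that $\frac{10}9\bar\cF_x\leq\xi(x)$, where
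$$\xi:=\begin{cases}\gamma&\text{outside }\cR,\\ \gamma_1&\text{on }\cR\setminus G,\\ \gamma_1-2.6\times10^{-5}\,\gamma&\text{on }G.\end{cases}$$
On $G$ we have $\xi^4\leq\gamma_1^4-10^{-4}\gamma^4$, since $\gamma_1\geq\gamma$. Lemmas~\ref{lem:round}, \ref{lem:bad} and~\ref{lem:radial}, together with~\eqref{eq:beta_id}, give
$$\int\xi^4\leq(1-10^{-4})\int\gamma^4+(4.1+\pi)K\leq(1-10^{-4})\int\alpha^4+8.85\,K.$$
Finally, by~\eqref{eq:Onsager} and Young's inequality,
$$\cW\leq\frac34\int\alpha^4+\frac14\int\xi^4+\frac53\ell^2K.$$
Since $8.85/4+5\ell^2/3<9/4$, this proves~\eqref{eq:second} and Theorem~\ref{thm:uniform}.\qed

\end{document}
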